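\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gens}{\mathcal{A}}
\newcommand{\wt}{\widetilde}

\title{A short proof of the effective embedding theorem for residually hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a torsion-free hyperbolic group. Kharlampovich and Macdonald showed how to compute, from a finite
presentation of a group $G$, finitely many homomorphisms from $G$ to iterated extensions of centralizers of $\Gamma$,
such that one of them is injective if $G$ is fully residually $\Gamma$ and their product is injective if $G$ is
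residually $\Gamma$. We give a short proof of this theorem. After the usual passage to equations over a free group,
it needs only elementary facts about amalgams, HNN extensions and surfaces.
\end{abstract}

\section{Introduction}

One calls a group $G$ \emph{residually $\Gamma$} if each non-trivial element of $G$ survives under some homomorphism
to $\Gamma$, and \emph{fully residually $\Gamma$} if any finitely many non-trivial elements survive under a single one.
The same terms are used for \emph{$\Gamma$-groups}, which contain a fixed copy of $\Gamma$. In that setting only
\emph{$\Gamma$-homomorphisms}, those that are the identity on $\Gamma$, are allowed.

Kharlampovich and Myasnikov proved that finitely generated fully residually free groups embed, effectively, into
iterated extensions of centralizers of a free group \cite{KM98a,KM98b}. They later obtained a non-effective version
over toral relatively hyperbolic groups \cite{KM12}. The effective theorem over torsion-free hyperbolic groups is due
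to Kharlampovich and Macdonald \cite[Theorem~3.21]{KMac}. Their construction is developed further in \cite{KMT}, and
Groves and Wilton \cite{GW18} solve the related problem of enumerating $\Gamma$-limit groups, but we know of no
second proof of the theorem. The purpose of this paper is to give a simpler one (Theorem~\ref{Thm:Main}).

From now on $\Gamma$ is a torsion-free hyperbolic group with finite generating set $\Gens$, $F$ is the free group
on $\Gens$, and $\pi:F\to\Gamma$ is the projection.

We start from the same two theorems as \cite{KMac}. Canonical representatives \cite{RS95} lift the problem to $F$,
and solutions over $F$ are described by finitely many NTQ groups \cite{KM98b,KM06}. The difficulty is to return to
$\Gamma$, since an NTQ structure may degenerate under $\pi$. In \cite{KMac} each NTQ system is rebuilt over $\Gamma$
according to two tables of cases, using relative hyperbolicity to compute centralizers. The new system is then
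embedded by means of \cite[Theorem~4.1]{KM12}, the general position results of \cite{KM98a}, and separate
calculations for small surfaces.

Our proof builds no NTQ system over $\Gamma$ and uses none of these further results. It maps each NTQ group over $F$
directly to an iterated extension of centralizers of $\Gamma$, one level at a time, and records only an inclusion of
kernels. The one embedding result that this requires is proved here, by a short induction on the number of holes in
a sphere (Lemma~\ref{Lem:Planar}).

Several ingredients are taken from earlier work. The lifting step, the deletion of trivial coefficients and the
distinction between abelian and non-abelian solutions are in \cite{KMac}. Lemma~\ref{Lem:Britton} is a standard device
going back to \cite{Bau62}; compare \cite[Lemma~22]{KM06} and \cite[\S4]{CG05}, where it is applied to graphs of
groups. Lemma~\ref{Lem:Embedding} is close to \cite[Theorem~4.1]{KM12}, and shares its plan of first embedding pieces
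of the surface and then gluing them. Related twisting arguments appear in \cite{Sel01} and \cite[Appendix~A]{GLS}.

\subsection{Extensions of centralizers}

We write $x^g=g^{-1}xg$ and $[x,y]=x^{-1}x^y$, and compose maps from right to left.

A group is \emph{CSA} if its maximal abelian subgroups are malnormal. In such a group the centralizer $C(u)$ of an
element $u\neq1$ is maximal abelian, and commutation is transitive on non-trivial elements. The letter $H$ will always
denote a non-trivial torsion-free CSA group with solvable word problem; every non-trivial torsion-free hyperbolic
group is of this kind. \emph{We adopt the convention $C(1)=1$}, and for $u\in H$ we put
\[
H(u)=\langle H,t \mid [c,t]=1,\ c\in C(u)\rangle .
\]
We call $t$ the \emph{letter} of $H(u)$. If $u\ne1$, then $H(u)$ is an \emph{extension of a centralizer}, and sending
$t$ to any element of $C(u)$ defines a retraction onto $H$. If $u=1$, then $H(u)=H*\langle t\rangle$. In this case we
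call $t$ a \emph{free letter}, and a retraction may send it to any element of $H$.

The group $H(u)$ is again torsion-free and CSA \cite{MR96}. Its word problem is solvable by Britton's lemma, because
membership in $C(u)$ is decided by the word problem in $H$. An \emph{enlargement} of $H$ is a group
$H(u_1)\cdots(u_k)$, specified by the list of words $u_i$. It is an \emph{iterated extension of centralizers} if all
the $u_i$ are non-trivial.

\begin{lemma}\label{Lem:Britton}
Let $P,Q\le H$ and $g,u\in H$. Let $t$ be the letter of $H(u)$, and put $E=P\cap C(u)$.
\begin{enumerate}
\item[(a)] If $Q\cap C(u)=E$, then $\langle P,Q^t\rangle=P*_EQ^t$.
\item[(b)] If $P\cap C(u)^g=E^g$, then $\langle P,tg\rangle$ is the HNN extension of $P$ with stable letter $tg$ and
relations $e^{tg}=e^g$ for $e\in E$.
\end{enumerate}
\end{lemma}
\begin{proof}
The stated relations hold in $H(u)$. By the hypotheses, a reduced word of the amalgam or HNN extension, when written
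in terms of $H$ and $t$, has no subword $t^{\pm1}ct^{\mp1}$ with $c\in C(u)$. It is therefore non-trivial by Britton's
lemma.
\end{proof}

Free letters are only a convenience, and can be removed at the end.

\begin{lemma}\label{Lem:FreeLetters}
If $\Gamma$ is non-abelian, one can compute a $\Gamma$-embedding of any enlargement of $\Gamma$ into an iterated
extension of centralizers of $\Gamma$.
\end{lemma}
\begin{proof}
Suppose that $H$ has been embedded in an iterated extension of centralizers $H^*$. If $u\neq 1$, then $H(u)$ embeds in
$H^*(u)$ by Lemma~\ref{Lem:Britton}(b) with $g=1$.

To embed $H(1)=H*\langle s\rangle$, choose non-commuting $a,b\in\Gamma$ and send $s$ to $tbtbt$, where $t$ is the
letter of $H^*(a)$. In the image of a reduced word, letters $t$ can cancel only at a junction $s^{\pm1}cs^{\mp1}$ with
$1\ne c\in C(a)$. Just one pair cancels there, since $b^{\pm1}cb^{\mp1}\notin C(a)$. The middle $t$ of each $s^{\pm1}$
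survives, so the image is non-trivial.
\end{proof}

\subsection{Equations over groups}

For a finite set $X$ of variables and $S\subset H*F(X)$, put $H_S=\langle H,X\mid S\rangle$. We identify a solution $p$
of $S=1$ in a group $H'\ge H$ with the corresponding $H$-homomorphism $H_S\to H'$.

\begin{definition}
A solution $p$ in $H'$ \emph{dominates} a solution $q$ in $H$ if $\ker p\le\ker q$, that is, if $w(p)=1$ implies
$w(q)=1$ for all $w\in H*F(X)$.
\end{definition}

Clearly $p$ dominates $q$ if $p$ is injective on $H_S$, or if some retraction $H'\to H$ carries $p$ to $q$.

\section{Describing homomorphisms to $\Gamma$ over a free group}

This section states the two theorems on which the proof rests. Until the proof of Theorem~\ref{Thm:Main} we assume
that $\Gamma$, and hence $F$, is non-abelian.

\subsection{Lifting by canonical representatives}

\begin{theorem}[Rips--Sela {\cite[\S4]{RS95}}]\label{Thm:RS}
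Given $k$, one can compute a number $N$ with the following property. For any $k$ triples $(g_1,g_2,g_3)$ in $\Gamma$
with $g_1g_2g_3=1$, there is a map $\theta:\Gamma\to F$ with $\pi\theta=\mathrm{id}$ such that $|\theta(a)|\le N$ for
$a\in\Gens\cup\{1\}$ and, for each of the triples, $\theta(g_1)\theta(g_2)\theta(g_3)$ is conjugate in $F$ to a word of
length at most $N$.
\end{theorem}

In \cite{RS95} the map $\theta$ belongs to a computable finite list of computable maps, and
$\theta(g_i)=h_ic_ih_{i+1}^{-1}$, with indices modulo $3$ and with the $c_i$ of computably bounded length. The
statement above is the part of this that we need.

Let $G$ be a finitely presented group or $\Gamma$-group. After adding generators, we may assume that $G$ is generated by
a finite set $Z$, subject to triangular relations $zz'z''=1$ and constant relations $z=a$. Here $a=1$ for groups and
$a\in\Gens\cup\{1\}$ for $\Gamma$-groups. In the second case, homomorphisms from $G$ are understood to be
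$\Gamma$-homomorphisms.

\begin{lemma}\label{Lem:Lift}
One can compute finitely many finitely presented $F$-groups $\wt G$, each having $Z$ among its generators, such that
\begin{enumerate}
\item[(a)] if $H\ge\Gamma$, the values on $Z$ of any homomorphism $\wt G\to H$ extending $\pi$ define a homomorphism
$G\to H$;
\item[(b)] every homomorphism $\psi:G\to\Gamma$ agrees on $Z$ with $\pi\wt\psi$, for one of the groups $\wt G$ and some
$F$-homomorphism $\wt\psi:\wt G\to F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $N$ from Theorem~\ref{Thm:RS}, with $k$ the number of triangular relations. Replace each relation $zz'z''=1$ by
$zz'z''=w^y$, where $y$ is a new generator and $w\in\ker\pi$. Replace each relation $z=a$ by $z=w$, where $\pi(w)=a$.
Form one group $\wt G$ for each way of choosing all these words $w$ with length at most $N$. Then (a) is clear. For
(b), apply Theorem~\ref{Thm:RS} to the triples $(\psi(z),\psi(z'),\psi(z''))$. Put $\wt\psi(z)=\theta\psi(z)$, and send
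the generators $y$ to the conjugating elements that the theorem provides.
\end{proof}

\subsection{Quadratic equations and NTQ groups}

A \emph{standard quadratic word} over a group $K$ has the form
\[
W=\prod_{i=1}^{\ell}[x_i,y_i]\ \prod_{j=1}^{h}v_j^2\ \prod_{k=1}^{m}c_k^{z_k},\qquad \ell h=0,
\]
with variables $x_i,y_i,v_j,z_k$ and coefficients $c_k\in K$, which may be trivial. Let $\Sigma$ be the compact surface
with $\ell$ handles, $h$ crosscaps and $m$ boundary circles. Then
\[
\pi_1\Sigma=\Big\langle x_i,y_i,v_j,\partial_k \ \Big|\ \prod[x_i,y_i]\prod v_j^2\prod\partial_k\Big\rangle .
\]
A solution $p$ of $W=1$ in $K$ induces a homomorphism $p_*:\pi_1\Sigma\to K$, with $\partial_k\mapsto c_k^{p(z_k)}$. We
call $p$ \emph{abelian} if $p_*$ has abelian image.

The \emph{conjugate} $p^g$ is the solution obtained by conjugating the values of $x_i,y_i,v_j$ by $g$ and multiplying the
values of the $z_k$ by $g$ on the right. Thus $(p^g)_*$ is $p_*$ followed by conjugation by $g$. A solution $q$ in $K$ is
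\emph{equivalent} to $p$ if $(q^g)_*=p_*\sigma$ for some $g\in K$ and some automorphism $\sigma$ of $\pi_1\Sigma$
induced by a product of Dehn twists along two-sided simple closed curves.

\begin{definition}
An \emph{NTQ group} is the last term of a chain $F=L_0\le L_1\le\dots\le L_d$ in which each $L_j$ is obtained from
$K=L_{j-1}$ by adding a finite set $X$ of generators, with relations of one of the following types.
\begin{enumerate}
\item[(I)] A standard quadratic equation $W=1$ over $K$, together with $z_m=1$ if $m>0$. A solution in $K$ is specified.
\item[(II)] The elements of $X$ commute with one another and with a subgroup $U\le K$. Here $U$ is the centralizer of a
non-trivial element; it is abelian and is given by a finite generating set.
\item[(III)] The elements of $X$ commute with one another. For $|X|=1$ this adds a free variable.
\end{enumerate}
A retraction $L_j\to K$ is the same thing as a solution of these relations in $K$. We call it \emph{admissible} if it is
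equivalent to the specified solution in type (I), if it sends $X$ into $U$ in type (II), and always in type (III).
\end{definition}

\begin{theorem}[Kharlampovich--Myasnikov \cite{KM98b}, {\cite[\S7]{KM06}}]\label{Thm:KM}
Given a finitely presented $F$-group $\wt G$, one can compute finitely many NTQ groups $L_d$, each with its chain and
an $F$-homomorphism $\mu:\wt G\to L_d$, with the following property. Every $F$-homomorphism $\wt G\to F$ equals
$\rho_1\cdots\rho_d\,\mu$ for one of them and for some admissible retractions $\rho_j:L_j\to L_{j-1}$.
\end{theorem}

In those papers the compositions are called fundamental sequences. Free variables are specialized arbitrarily, and every
other $\rho_j$ is a fixed retraction preceded by a canonical automorphism. Such a $\rho_j$ is admissible, because the
canonical automorphisms of a quadratic level are generated by Dehn twists.

\section{Mapping into extensions of centralizers}

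Our aim is to extend $\pi$ to each NTQ group in such a way that every element killed by the extension is also killed by
all the maps $\pi\rho_1\cdots\rho_d$. At a quadratic level this calls for one solution that dominates a whole equivalence
class. Usually the quadratic equation has an injective solution in an enlargement, as we show in \S\ref{Sec:Planar} and
\S\ref{Sec:Embedding}. In the remaining situations the equivalence class can be written down explicitly
(\S\ref{Sec:Dominating}).

\subsection{Spheres with at least four holes}\label{Sec:Planar}

Let $A_1,\dots,A_n$ be torsion-free abelian groups with chosen elements $1\ne e_i\in A_i$, and put
\begin{equation}\label{Eqn:M}
M=(A_1*\dots*A_n)/\langle\!\langle e_1\cdots e_n\rangle\!\rangle .
\end{equation}
For $n\ge4$ we have
\begin{equation}\label{Eqn:Amalgam}
M=(A_1*A_2)*_{\langle e\rangle}(A_3*\dots*A_n),\qquad e=e_1e_2=(e_3\cdots e_n)^{-1}.
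\end{equation}
In each of these two free products $e$ is cyclically reduced, has length at least two and is not a proper power. Its
centralizer in each is therefore $\langle e\rangle$.

\begin{lemma}\label{Lem:Planar}
Let $n\ge4$, let $A_1,\dots,A_n$ be abelian subgroups of $H$, and let $1\neq e_i\in A_i$. Suppose that $e_1\cdots e_n=1$
and that the $e_i$ do not all commute. From the $e_i$ alone, one can compute an enlargement $H'$ of $H$ and elements
$g_i\in H'$ such that the maps $A_i\to H'$, $a\mapsto a^{g_i}$, define an embedding of $M$.
\end{lemma}
\begin{proof}
We use induction on $n$. We shall repeatedly replace pairs $(A_i,e_i)$ by conjugates, always preserving the relation
$e_1\cdots e_n=1$. Indices are read cyclically; rotating them does not change $M$.

First we find an interval $I$ of indices, with product $u=\prod_{k\in I}e_k$, and adjacent indices $i\in I$, $j\notin I$
such that $e_i,e_j\notin C(u)$. By transitivity some two adjacent elements do not commute, say $e_1$ and $e_2$. Then
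$e_2\notin C(e_1e_2)$, so $I=\{1,2\}$ works unless $e_3\in C(e_1e_2)$. In that event $e_2$ and $e_3$ do not commute, so
$e_2\notin C(e_2e_3)$, and $I=\{2,3\}$ works unless $e_1\in C(e_2e_3)$. If both attempts fail, then $e_1e_2e_3$ commutes
with $e_1e_2$ and with $e_1$, hence also with $e_2$, and so it is trivial. Then $I=\{1,2,3\}$ works, because $C(1)=1$
and $n\ge4$.

The products over $I$ and over its complement are $u$ and $u^{-1}$, and both lie in the subgroup $C(u)$. Hence there are
further indices $i'\in I\setminus\{i\}$ and $j'\notin I\cup\{j\}$ with $e_{i'},e_{j'}\notin C(u)$. By transitivity,
$A_i,A_j,A_{i'},A_{j'}$ all meet $C(u)$ trivially. Conjugate all the groups with index in $I$ by the letter of $H(u)$.
By Lemma~\ref{Lem:Britton}(a), $A_i$ and $A_j$ now generate their free product, and so do $A_{i'}$ and $A_{j'}$. Rotate
the indices so that $\{i,j\}=\{1,2\}$.

If $n=4$, both factors of (\ref{Eqn:Amalgam}) are now embedded. If $n>4$, apply the induction hypothesis to the $n-1$
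groups $\langle e_1e_2\rangle,A_3,\dots,A_n$. This is allowed, since $e_1e_2\neq1$ and $e_{i'},e_{j'}$ do not commute.
The group (\ref{Eqn:M}) for this list is $A_3*\dots*A_n$, which is thereby embedded. Conjugate $A_1$ and $A_2$ by the
element assigned to $\langle e_1e_2\rangle$. Again both factors of (\ref{Eqn:Amalgam}) are embedded.

Each factor meets $C(e)$ in $\langle e\rangle$. Extend the centralizer of $e$, and conjugate $A_3,\dots,A_n$ by the new
letter. By Lemma~\ref{Lem:Britton}(a), this embeds $M$.
\end{proof}

\subsection{Embedding quadratic extensions}\label{Sec:Embedding}

Call a standard quadratic word \emph{rigid} if it is one of
\[
c_1^{z_1}c_2^{z_2}c_3^{z_3},\qquad v_1^2c_1^{z_1}c_2^{z_2},\qquad v_1^2v_2^2c_1^{z_1}.
\]

\begin{lemma}\label{Lem:Embedding}
Let $W$ be a standard quadratic word over $H$ that has non-trivial coefficients and is not rigid. Given a non-abelian
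solution $p$ in $H$, one can compute a solution in an enlargement of $H$ that is injective on $H_W$.
\end{lemma}
\begin{proof}
Put $n=2\ell+h+m=2-\chi(\Sigma)$. If $n\le2$, then $\pi_1\Sigma$ is virtually abelian. A virtually abelian subgroup of
$H$ is abelian, by transitivity and the absence of torsion. So $n\ge3$. The word $v_1^2v_2^2v_3^2$ becomes $[x,y]v^2$
under the classical change of variables. Thus either $n\ge4$, or we are in the \emph{torus case}, where $W$ is $[x,y]c^z$
or $[x,y]v^2$.

\emph{Step 1: all $p(x_i)$ and $p(v_j)$ may be assumed non-trivial.}
In the torus case $[p(x),p(y)]\neq1$, because $p$ is non-abelian, and the claim follows. Let $n\ge 4$. If $p(x_i)=1$,
replace it by a non-trivial element commuting with $p(y_i)$.

Suppose that $h>0$ and all $p(v_j)$ are trivial. Then $m>0$. The change of variables $v'=v_hc_1^{z_1}$, $z'=z_1v'$ turns
$v_h^2c_1^{z_1}$ into $(v')^2(c_1^{-1})^{z'}$, and $p(v')\neq1$. So we may assume that some $p(v_j)$ is non-trivial. Now,
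whenever two neighbouring variables $v_j$ have values $1$ and $a\neq1$, replace these values by $a^2$ and $a^{-1}$. None
of these moves shrinks the image of $p_*$, so $p$ remains a non-abelian solution.

\emph{Step 2: a splitting of $H_W$.}
Read $W$ as a product $e_1\cdots e_n$ of the factors
\[
x_i^{-1},\quad x_i^{y_i},\quad v_j^2,\quad c_k^{z_k}.
\]
Let $A_1,\dots,A_n$ be the corresponding groups
\[
\langle x_i\rangle,\quad\langle x_i^{y_i}\rangle,\quad\langle v_j\rangle,\quad C_H(c_k)^{z_k},
\]
regarded abstractly as infinite cyclic groups and as copies of the $C_H(c_k)$. Define $M$ by (\ref{Eqn:M}). The $A_i$ form
a malnormal family of subgroups of $M$:
\begin{equation}\label{Eqn:Malnormal}
g\in M,\quad A_i^g\cap A_j\neq1\quad\Longrightarrow\quad i=j \text{ and } g\in A_i .
\end{equation}
Indeed, for $n\geq4$ no non-trivial element of $A_i$ is conjugate into $\langle e\rangle$ within its factor of
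(\ref{Eqn:Amalgam}). Such an element fixes only one vertex of the Bass--Serre tree, so (\ref{Eqn:Malnormal}) reduces to
the same statement for the factors of a free product. In the torus case $M=A_1*A_3$, and $A_2$ is generated by the element
$e_1^{-1}e_3^{-1}$ of length two. As $M$ is torsion-free, $A_2$ is the full stabilizer of the axis of this element, and
(\ref{Eqn:Malnormal}) follows.

By Tietze transformations, $H_W$ is obtained from $H*M$ by HNN extensions. The stable letter $y_i$ conjugates
$\langle x_i\rangle$ to $\langle x_i^{y_i}\rangle$, and the stable letter $z_k$ conjugates $C_H(c_k)$ to its copy. So
$H_W$ is the fundamental group of a graph of groups with two vertices $H$ and $M$, in which every edge has an end at $M$.

\emph{Each non-trivial edge group $E$ is maximal abelian in $H_W$.} To see this, let $E$ be the stabilizer of an edge
$\varepsilon$ of the Bass--Serre tree. By (\ref{Eqn:Malnormal}), $E$ fixes at most one edge at each vertex of type $M$.
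If both ends of $\varepsilon$ have type $M$, the fixed tree of $E$ is therefore $\varepsilon$. Otherwise it is a union of
edges at the end of $\varepsilon$ of type $H$. An element that centralizes $E$ preserves this tree, so it fixes
$\varepsilon$ or that end. In both cases it lies in $E$, since $C_H(c_k)$ is maximal abelian in $H$.

\emph{Step 3: a solution $q$ that is injective on $M$.}
By Step 1, $p$ is injective on each $A_i$. Let $n\ge4$. If the elements $p(e_1),\dots,p(e_n)$ all commuted, they would lie
in one maximal abelian subgroup. This subgroup would contain the $p(v_j)$ by transitivity and the $p(y_i)$ by
malnormality, and $p$ would be abelian. So Lemma~\ref{Lem:Planar} applies, and it embeds $M$ by conjugating each $p(A_i)$.
The embedding extends to a solution $q$. Namely, put $q(y_i)=g^{-1}p(y_i)g'$ and $q(z_k)=p(z_k)g''$, where $g,g',g''$ are
the elements assigned to $\langle x_i\rangle$, $\langle x_i^{y_i}\rangle$ and $C_H(c_k)^{z_k}$.

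In the torus case put $a=p(x)$ and $b=p(y)$. By malnormality $b$ and $b^a$ do not commute, so $p(e_3)=b^{-1}b^a$ commutes
with neither of them. Hence $p(A_3)$ meets $C(b)$ and $C(b)^a$ trivially. Obtain $q$ from $p$ by changing the value of $x$
to $ta$, where $t$ is the letter of $H(b)$. This is a solution because $[ta,b]=[a,b]$. It is injective on
$M=\langle x\rangle*A_3$ by Lemma~\ref{Lem:Britton}(b).

\emph{Step 4: adding the stable letters.}
Conjugating $q$ by a free letter makes it injective on $H*M$. Suppose that $q$ is a solution in an enlargement $H'$, and
is injective on the subgroup $P\le H_W$ generated by $H*M$ and some of the stable letters. Let $z$ be the next stable
letter, conjugating $E$ to $E^z$, and let $u\in E$ be the corresponding element $x_i$ or $c_k$. By Step 2, $E$ and $E^z$
are maximal abelian in $P$. Therefore
\[
q(P)\cap C(q(u))=q(E),\qquad q(P)\cap C(q(u))^{q(z)}=q(E)^{q(z)} .
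\]
Change the value of $z$ to $t\,q(z)$, where $t$ is the letter of $H'(q(u))$. The result is a solution, and it is injective
on $\langle P,z\rangle$ by Lemma~\ref{Lem:Britton}(b). After the last stable letter we have a solution that is injective
on $H_W$.
\end{proof}

\subsection{Dominating an equivalence class}\label{Sec:Dominating}

\begin{proposition}\label{Prop:Dominating}
Given a standard quadratic word $W$ over $H$ and a solution $p$ in $H$, one can compute a solution $p'$ in an enlargement
of $H$ that dominates every solution in $H$ equivalent to $p$.
\end{proposition}
\begin{proof}
If $c_k=1$, delete the factor $c_k^{z_k}$ and cap the corresponding circle of $\Sigma$ with a disc. Dehn twists extend over
the disc, so equivalent solutions restrict to equivalent solutions of the shorter equation. Once $p'$ has been found for
that equation, give $z_k$ a new free letter as its value. Domination is preserved, because a retraction can send this letter
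to any element of $H$. So we assume that all coefficients are non-trivial.

If $p$ is non-abelian and $W$ is not rigid, Lemma~\ref{Lem:Embedding} gives an injective solution, and this dominates every
solution. In the other two cases we construct a solution $p''$ that is carried by retractions to a conjugate of each solution
equivalent to $p$. The conjugate of $p''$ by a free letter is then the required $p'$. It is thus enough to consider solutions
$q$ with $q_*=p_*\sigma$, and we may change $\sigma$ by an inner automorphism.

\emph{Case 1: $p$ is abelian.}
Choose $u\neq1$ such that $C(u)$ contains the image of $p_*$, which is also the image of $q_*$. For each variable $\xi$ we
have $q(\xi)=p(\xi)a_\xi$ with $a_\xi\in C(u)$. For $\xi=z_k$ this follows from malnormality, since both $c_k^{p(z_k)}$ and
$c_k^{q(z_k)}$ lie in $C(u)$.

Whenever elements $a_\xi$ of an enlargement centralize $u$, the value of $W$ at $(p(\xi)a_\xi)$ is $(a_{v_1}\cdots a_{v_h})^2$.
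So this tuple is a solution exactly when $a_{v_1}\cdots a_{v_h}=1$. Extend the centralizer of $u$ repeatedly, to obtain a
letter $t_\xi$ for each variable other than $v_h$. If $h>0$, put $t_{v_h}=(t_{v_1}\cdots t_{v_{h-1}})^{-1}$. Then
$p''(\xi)=p(\xi)t_\xi$ is a solution, and the retraction $t_\xi\mapsto a_\xi$ carries it to $q$.

\emph{Case 2: $p$ is non-abelian and $W$ is rigid.}
Here $\chi(\Sigma)=-1$ and $m\ge1$. We determine the Dehn twists. A separating curve cuts off a disc, an annulus or a
M\"obius band. This piece has cyclic fundamental group, so the twist induces an inner automorphism.

Cutting along a non-separating two-sided curve $\gamma$ leaves a connected surface with Euler characteristic $-1$ and $m+2$
boundary circles. This must be a pair of pants, so $m=1$ and $W=v_1^2v_2^2c_1^{z_1}$. The curve $\gamma$ is then primitive in
$\pi_1\Sigma=F(v_1,v_2)$, and $2[\gamma]=\pm[\partial_1]$ in homology. A primitive element of a free group of rank two is
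determined up to conjugacy by its homology class \cite{Nie17}. Hence $\gamma$ represents $(v_1v_2)^{\pm1}$, and it is unique
up to isotopy \cite{Eps66}. The twist along it is
\[
\tau:\quad v_1\mapsto v_1(v_1v_2),\qquad v_2\mapsto(v_1v_2)^{-1}v_2,\qquad \partial_1\mapsto\partial_1 .
\]

We may therefore take $\sigma=\mathrm{id}$ for the first two rigid words, and $\sigma=\tau^r$ with $r\in\Z$ for the third. In
all cases $\sigma$ fixes every $\partial_k$, so $q(z_k)=a_kp(z_k)$ with $a_k\in C(c_k)$. Extend the centralizer of each $c_k$
by a letter $t_k$, and put $p''(z_k)=t_kp(z_k)$. For the second word put $p''(v_1)=p(v_1)$. For the third, also extend the
centralizer of $p(v_1v_2)\neq 1$ by a letter $t$, and put
\[
p''(v_1)=p(v_1)t,\qquad p''(v_2)=t^{-1}p(v_2).
\]
Then $p''$ is a solution, and the retraction $t_k\mapsto a_k$, $t\mapsto p(v_1v_2)^r$ carries it to $q$.
\end{proof}

Every choice made in \S\S\ref{Sec:Planar}--\ref{Sec:Dominating} depends only on finitely many instances of the word problem.
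In particular, the constructions never need generators for a centralizer.

\subsection{Embedding residually $\Gamma$ groups}

\begin{lemma}\label{Lem:NTQ}
Given an NTQ group $L_d$, one can compute an enlargement $H$ of $\Gamma$ and a homomorphism $f:L_d\to H$ extending $\pi$
such that
\[
\ker f\le\ker(\pi\rho_1\cdots\rho_d)
\]
for all admissible retractions $\rho_1,\dots,\rho_d$.
\end{lemma}
\begin{proof}
For $d=0$ take $f=\pi$. Suppose that $f:L_{d-1}\to H$ has been constructed, and write $L_d=\langle L_{d-1},X\mid S\rangle$.
Applying $f$ to the coefficients of $S$ gives a system $S^f$ over $H$. Each admissible $\rho_d$ gives a solution
$f\rho_d|_X$ of $S^f$ in $H$. We find a solution $p'$ of $S^f$, in an enlargement $H'$ of $H$, that dominates all of these.

In type (I) these solutions are all equivalent to the image of the specified solution, so we apply
Proposition~\ref{Prop:Dominating}. If $m>0$, we then conjugate $p'$ by $p'(z_m)^{-1}$ to restore the relation $z_m=1$. This
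operation is given by words in the variables and fixes every solution with $z_m=1$, so domination is preserved.

In type (II) choose $u\neq1$ with $f(U)\le C(u)$. Extend the centralizer of $u$ once for each element of $X$, and let $p'$ send
$X$ to the new letters. A retraction can send these letters to arbitrary elements of $f(U)$.

In type (III) the group $H_{S^f}=H*\Z^{|X|}$ is itself an enlargement: add a free letter and extend its centralizer
repeatedly. Take $p'$ to be the identity map.

Now extend $f$ to $f':L_d\to H'$ by $f'|_X=p'|_X$. If $f'(w)=1$, then $f\rho_d(w)=1$ by domination. By the induction
hypothesis, $\pi\rho_1\cdots\rho_d(w)=1$.
\end{proof}

\begin{theorem}\label{Thm:Main}
Let $\Gamma$ be a torsion-free hyperbolic group. From a finite presentation of a group $G$ one can compute iterated
extensions of centralizers $H_1,\dots,H_n$ of $\Gamma$ and homomorphisms $\phi_i:G\to H_i$ such that
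\begin{equation}\label{Eqn:Kernels}
\text{for every homomorphism $\psi:G\to\Gamma$ there is an $i$ with }\ker\phi_i\le\ker\psi .
\end{equation}
Consequently:
\begin{enumerate}
\item[(1)] some $\phi_i$ is injective whenever $G$ is fully residually $\Gamma$;
\item[(2)] $(\phi_1,\dots,\phi_n):G\to H_1\times\dots\times H_n$ is injective whenever $G$ is residually $\Gamma$.
\end{enumerate}
The same is true for $\Gamma$-groups and $\Gamma$-homomorphisms.
\end{theorem}
\begin{proof}
Suppose first that $\Gamma$ is non-abelian. Compute the groups $\wt G$ of Lemma~\ref{Lem:Lift}. For each of them compute the
maps $\mu:\wt G\to L_d$ of Theorem~\ref{Thm:KM}, and for each $L_d$ compute the map $f:L_d\to H$ of Lemma~\ref{Lem:NTQ}. By
Lemma~\ref{Lem:FreeLetters} we may assume that $H$ is an iterated extension of centralizers. The map $f\mu$ extends $\pi$, so
by Lemma~\ref{Lem:Lift}(a) its values on $Z$ define a homomorphism $G\to H$. These are the $\phi_i$.

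Let $\psi:G\to\Gamma$ be a homomorphism. By Lemma~\ref{Lem:Lift}(b) and Theorem~\ref{Thm:KM}, it agrees on $Z$ with
$\pi\rho_1\cdots\rho_d\,\mu$ for one of the maps $\mu$ and some admissible $\rho_j$. If the corresponding $\phi_i$ kills a word
$w$ in $Z$, then $\mu(w)\in\ker f$, and so $\psi(w)=1$ by Lemma~\ref{Lem:NTQ}. This proves (\ref{Eqn:Kernels}).

If $\Gamma$ is trivial, take the trivial map. If $\Gamma=\langle a\rangle$ is infinite cyclic, its iterated extensions of
centralizers are the groups $\Gamma\times\Z^k$, and every $\psi$ factors through the free abelian group
$B=G^{\mathrm{ab}}/\text{torsion}$. For groups, take the projection to $B$ followed by the inclusion into $\Gamma\times B$. For
$\Gamma$-groups, take the projection to $B\cong\Gamma\times\Z^k$ if the image of $a$ is part of a basis of $B$. Otherwise
there is no $\Gamma$-homomorphism $G\to\Gamma$, and the empty list satisfies (\ref{Eqn:Kernels}).

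Finally we deduce (1) and (2). If no $\phi_i$ is injective, choose $1\ne g_i\in\ker\phi_i$ for each $i$. By
(\ref{Eqn:Kernels}) every $\psi$ kills one of the $g_i$, so $G$ is not fully residually $\Gamma$. Likewise, an element killed by
all the $\phi_i$ is killed by every $\psi$, so it is trivial if $G$ is residually $\Gamma$.
\end{proof}

\begin{remark}
The algorithm specifies each $H_i$ by listing the elements whose centralizers are extended, which is enough to solve its word
problem. If a finite presentation is also wanted, it can be computed afterwards by the method used in \cite{KMac}. Each group
in the series is hyperbolic relative to finitely many maximal abelian subgroups, whose generators are known by induction
\cite[Theorem~0.1]{Dah03}. The algorithms of \cite[Theorems~5.6 and~5.17]{Osi06} either conjugate a given element $u\neq1$ into
one of these subgroups, which determines $C(u)$, or find the maximal root of $u$, which then generates $C(u)$.
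\end{remark}

\end{document}
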